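# Optimal distributed testing in high-dimensional Gaussian models on arbitrary networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the detection of a $d$-dimensional signal in Gaussian noise by $m$ machines joined by an arbitrary undirected network. Machine $j$ holds $n_j$ observations, every link has its own bit budget, and the machines may interact for any number of rounds. We show that, up to a power of $\log m$, the squared detection threshold is
$$d\Big/\sqrt{\textstyle\sum_{i,j}n_in_j\min(\lambda_{ij},d)},$$
where $\lambda_{ij}$ is the minimum cut between machines $i$ and $j$. The lower bound holds on every network. We give tests that attain it as soon as each link can carry of order $\log m$ bits. On trees of bounded height a constant number of bits suffices and the formula is exact up to constants.

## 1 Introduction

Data collected at many sites rarely travel straight to one central machine. Sensors pass their readings to other sensors, devices report to gateways, and servers have fast links within a cluster and slow links between clusters. The statistical accuracy that such a system can reach depends on how it is wired.

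Decentralized detection goes back to Tenney and Sandell [21] and Tsitsiklis [22]. For simple hypotheses, the influence of the architecture has been studied through error exponents on trees [20]. For computing a given function over a network there are cut-set bounds [25], bounds on the distortion that accumulates along a tree [26], and bounds in terms of Steiner trees [6, 7]. Tyurin [24] recently used Gomory–Hu trees to describe bandwidth-limited stochastic optimization. For composite testing of discrete distributions, Fischer, Meir and Oshman [10] gave algorithms on general graphs, and Acharya et al. [1] proved lower bounds for users who speak in sequence.

The benchmark for high-dimensional testing is the normal-means model. One has $n$ observations from $N_d(\mu,I_d)$ and must decide between $\mu=0$ and $\|\mu\|\ge\rho$. With all data in one place, this is possible when $\rho^2$ is of order $\sqrt d/n$ [14]. Szabó, Vuursteen and van Zanten [18] split the data evenly over $m$ machines that share a public coin and each send one bit to a centre. They found that the threshold is $\sqrt{d(m\wedge d)}/n$, with an elbow at $m=d$. Acharya, Canonne and Tyagi [2] gave tests with $b$-bit messages. The optimal rate with $b$ bits and a public coin was shown in [19] to be
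$$\rho^2\asymp\frac{\sqrt d}{n}\Big(\sqrt m\wedge\sqrt{\frac{d}{b\wedge d}}\Big).\tag{1}$$
Canonne and Nimitt [4] have since given tests for unequal machines and limited shared randomness. All these results on the Gaussian model concern a star, with one round of messages towards the centre.

Here we ask what replaces (1) on a general network. The graph, the link budgets and the local sample sizes $n_j$ are arbitrary, and so is the interaction. Let $\lambda_{ij}$ be the smallest total budget of a set of links that separates $i$ from $j$, with $\lambda_{jj}=\infty$. We prove that the threshold is governed by the single number
$$\Lambda=\sum_{i,j}n_in_j(\lambda_{ij}\wedge d),\qquad\text{through}\qquad \rho^2\approx\frac d{\sqrt\Lambda}.\tag{2}$$
The two sides agree up to a power of $\log m$, uniformly in $d$ and in the sample sizes. On trees of bounded height they agree up to constants.

Formula (2) has a simple reading. The classical chi-square statistic is a sum of inner products, one for each pair of machines. The network can exploit about $\lambda_{ij}\wedge d$ of the $d$ coordinates of the $(i,j)$ inner product. It can do so for all pairs together, although the pairs compete for the same links, and no interaction does better. On the star, the terms with $i=j$ and those with $i\ne j$ give the two regimes of (1). A general network has a regime for each level of connectivity. The position of the machine that takes the decision does not appear in the formula.

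The tests assign a forest of links to each of $d$ random orthogonal directions. Each tree of a forest pools its data in that direction, and the resulting local tests are combined by a weighted vote. Random directions and votes are used on the star in [2, 18, 19]. The forests come from a packing theorem of Chekuri and Shepherd [9].

The lower bound has three steps.

1. We reduce it to a bound on the Laplacian of the power function. This is the correlation of the test with the chi-square statistic. Passing from a local derivative bound to indistinguishability in this way is familiar from pseudorandomness [8, 17].
2. We bound this correlation for the inner products that cross a family of cuts. For one cut with budget $b$ we get a Gaussian form of the $\sqrt b$ bound known from the Gap-Hamming problem [5, 11, 13]. That bound is not enough: summing it over cuts loses a factor $\sqrt m$ even on the star. The main new ingredient, Lemma 2, shows that the contributions of suitable cuts add *in squares*, whatever the protocol.
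3. We organize all pairs of machines into such families, using a Gomory–Hu tree [12].

We do not determine the exact power of $\log m$ on general graphs, and we do not restrict the number of rounds. Our tests need a minimum budget on every link, and we show that some such condition is necessary.

Section 2 describes the model. Section 3 states the lower bound and constructs the tests, and Section 4 works out examples. The tests are analysed in Section 5. The lemmas are proved in Sections 6–8.

## 2 Problem setting and notation

Let $G=(V,E)$ be a connected undirected graph with $m\ge2$ vertices, called machines. Each link $e\in E$ has an integer budget $b_e\ge1$. Machine $j$ observes
$$X^{(j)}=\sqrt{n_j}\,\mu+Z^{(j)},$$
where $\mu\in\mathbb R^d$ is unknown and the $Z^{(j)}$ are independent $N_d(0,I_d)$ vectors. This is equivalent to observing $n_j$ draws from $N_d(\mu,I_d)$. We allow any $n_j\ge0$ with $n=\sum_jn_j>0$, so that some machines may be pure relays. The hypotheses are
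$$H_0:\mu=0\qquad\text{and}\qquad H_\rho:\|\mu\|\ge\rho.$$

All machines see a public coin $U$, independent of the data. Private randomness can be included in $U$. Each machine runs a program that has access to $U$ and to its own observation. At each step the program writes a bit on one of its links, or waits for the next bit on a link of its choice, or stops. Its choices may depend on all the bits that it has read.

For all values of the data and the coin, we require that every program stops and that at most $b_e$ bits are written on link $e$, counting both directions together. On stopping, a designated machine $o$ announces a decision $T\in\{0,1\}$. We write $\mathcal T$ for the class of these tests, and call a test deterministic if it does not use $U$.

The risk of a test is
$$\mathcal R(H_\rho,T)=P_0(T=1)+\sup_{\|\mu\|\ge\rho}P_\mu(T=0).$$
For fixed $\alpha\in(0,1)$, the detection threshold $\rho_*$ is the infimum of those $\rho$ for which some $T\in\mathcal T$ has risk at most $\alpha$. Theorems 1 and 2 show that
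$$\frac{d}{\sqrt{\Lambda\log m}}\lesssim\rho_*^2\lesssim\frac{d\log m}{\sqrt\Lambda}\tag{3}$$
on every network with $\min_eb_e\ge C_\alpha\log m$. If the network is a tree of height $h$ rooted at $o$, and $\min_eb_e\ge C_\alpha\log(2h)$, then
$$\frac{d}{\sqrt{h\Lambda}}\lesssim\rho_*^2\lesssim\frac{d\sqrt{\log(2h)}}{\sqrt\Lambda}.\tag{4}$$
The lower bounds need no condition on the budgets.

### 2.1 Notation

Constants in $\lesssim$ and $\asymp$ depend at most on $\alpha$. The height of a rooted tree is the largest number of edges on a path from the root. For $A\subset V$ we put
$$n(A)=\sum_{j\in A}n_j,\qquad S_A=\sum_{j\in A}\sqrt{n_j}\,Z^{(j)},\qquad Z_A=(Z^{(j)})_{j\in A}.$$
The total budget of the links with exactly one endpoint in $D\subset V$ is $b(D)$. Thus $\lambda_{ij}=\min\{b(D):i\in D,\ j\notin D\}$.

For each $k\ge1$, the relation $\lambda_{ij}\ge k$ is an equivalence relation on $V$. Let $\mathcal C_k$ be the set of its classes, and let
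$$M_k=\sum_{C\in\mathcal C_k}n(C)^2.$$
Then $M_k$ is nonincreasing, $n^2/m\le M_k\le n^2$, and $\Lambda=\sum_{k=1}^dM_k$. With $\mathcal K$ the set of powers of two $1,2,4,\dots$ not exceeding $d$, define
$$\overline\kappa=\sum_{k\in\mathcal K}\sqrt{kM_k},\qquad\underline\kappa=\max_{k\in\mathcal K}\sqrt{kM_k}.$$
Lemma 7 shows that
$$\overline\kappa^{\,2}\le50\,\Lambda\log_2(2m),\qquad\Lambda\le4\,\underline\kappa^2\log_2(2m).\tag{5}$$

## 3 Main results

### 3.1 Lower bound for the detection threshold

**Theorem 1.** *On every network, every test $T\in\mathcal T$ satisfies*
$$\mathcal R(H_\rho,T)\ge1-21\,\frac{\rho^2\,\overline\kappa}{d}.$$
*If the network is a tree of height $h$, then also*
$$\mathcal R(H_\rho,T)\ge1-3\,\frac{\rho^2\sqrt{h\Lambda}}{d}.$$

Together with (5), this gives the lower bounds in (3) and (4). The theorem follows from three lemmas, proved in Section 7. In their statements the tests are run on pure noise, that is, with $\mu=0$.

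The first lemma rests on the fact that shifting all observations by a known amount costs no communication. A bound on the curvature of all power functions at the origin therefore holds at every point.

**Lemma 1.** *Suppose that $E\big[T(\|S_V\|^2-nd)\big]\le K$ for every deterministic $T\in\mathcal T$. Then $\mathcal R(H_\rho,T)\ge1-K\rho^2/(2d)$ for every $T\in\mathcal T$.*

Expanding $\|S_V\|^2$ gives inner products between groups of machines. The next lemma is the core of the argument. Each inner product in it is charged to one cut, and condition (6) says that it does not also cross another cut of the family in the same direction.

**Lemma 2 (Cuts add in squares).** *Let $\mathcal D$ be a family of subsets of $V$, any two of which are disjoint or nested. For each $D\in\mathcal D$ let $A_D\subset V\setminus D$ and $B_D\subset D$. Assume that for $D,D'\in\mathcal D$,*
$$D'\subsetneq D\quad\Longrightarrow\quad A_{D'}\subset D\ \text{ and }\ B_D\cap D'=\emptyset.\tag{6}$$
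*Then every deterministic $T\in\mathcal T$ satisfies*
$$\Big|E\Big[T\sum_{D\in\mathcal D}\langle S_{A_D},S_{B_D}\rangle\Big]\Big|\le3\Big(\sum_{D\in\mathcal D}n(A_D)\,n(B_D)\,b(D)\Big)^{1/2}.$$

The bound does not involve $d$, and it does not involve the number of bits exchanged within either side of a cut. It remains to split the pairs of machines into families to which the lemma applies.

**Lemma 3.** *The assumption of Lemma 1 holds with $K=42\,\overline\kappa$. On a tree of height $h$ it also holds with $K=5\sqrt{h\Lambda}$.*

Theorem 1 is immediate from Lemmas 1 and 3.

### 3.2 Optimal tests attaining the lower bound

**Theorem 2.** *For each $\alpha\in(0,1)$ there is a constant $C_\alpha$ such that, in each of the following cases, some $T\in\mathcal T$ has $\mathcal R(H_\rho,T)\le\alpha$.*

*(a) The network is arbitrary, $\min_eb_e\ge C_\alpha\log m$, and $\rho^2\ge C_\alpha d\log(m)/\sqrt\Lambda$.*

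*(b) The network is a tree of height $h$ rooted at $o$, $\min_eb_e\ge C_\alpha\log(2h)$, and $\rho^2\ge C_\alpha d\sqrt{\log(2h)/\Lambda}$.*

*In case (b), all messages travel towards the root.*

Our building block is a weighted vote along a tree. Its efficiency does not deteriorate with the height, provided that the messages have length
$$\ell_h=\lceil\log_2(10h^2+1)\rceil.$$

**Lemma 4.** *Consider a rooted tree of height at most $h$, where $h\ge1$. Let $\epsilon_i\in\{-1,1\}$ be finitely many independent signs with means $\beta_i$, each held by some vertex. Let $\sigma_i\ge0$ be weights with $\sum_i\sigma_i^2=1$. There is a randomized protocol, not depending on $\beta$, in which each vertex sends at most $\ell_h$ bits to its parent and the root outputs a sign $Y$ with the following properties. The mean $EY$ is an odd function of $\beta$, and*
$$EY\ge\frac1{15}\sum_i\sigma_i(\beta_i\wedge\sigma_i)\qquad\text{whenever all }\beta_i\ge0.$$

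Let $F_1,\dots,F_d$ be forests in $G$ with vertex set $V$. An isolated vertex counts as a tree. Root each tree, identify it with its vertex set $C$, and put
$$\kappa^2=\sum_{k=1}^d\sum_{C\in F_k}n(C)^2.$$
Also fix a spanning tree of $G$ rooted at $o$. Let $\gamma=1/40500$ and $r=\lceil8\gamma^{-2}\log(2/\alpha)\rceil$. We have made no attempt to optimize the constants.

Each machine first turns its observation into $2r$ independent $N_d(\sqrt{n_j/(2r)}\,\mu,I_d)$ vectors. To do so, it stacks $X^{(j)}$ on $2r-1$ fresh standard normal vectors and applies an orthogonal $2r\times2r$ matrix whose first column is constant and positive. The following procedure is then run $r$ times. Each run uses two new vectors $\widetilde X^{(j,1)},\widetilde X^{(j,2)}$ at every machine, and fresh randomness.

1. The public coin provides a uniformly random orthonormal basis $U_1,\dots,U_d$ of $\mathbb R^d$.
2. For each $k$, each tree $C\in F_k$ with $n(C)>0$, and each $a\in\{1,2\}$, apply Lemma 4 on $C$ to the signs of $\langle U_k,\widetilde X^{(j,a)}\rangle$, $j\in C$, with weights $\sqrt{n_j/n(C)}$. The root of $C$ multiplies the two outputs to obtain a sign $\epsilon_{k,C}$.
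3. Apply Lemma 4 on the spanning tree to the signs $\epsilon_{k,C}$, with weights $\sigma_{k,C}=n(C)/\kappa$. This produces a sign $Y$ at $o$.

The test rejects when the average of the $r$ values of $Y$ is at least $\gamma/2$.

**Proposition 1.** *Suppose that all these trees have height at most $h$, where $h\ge1$, and that link $e$ belongs to $t_e$ of the forests. Then the test sends at most $r(2t_e+1)\ell_h$ bits over $e$. Its risk is at most $\alpha$ whenever $\rho^2\ge2rd/\kappa$.*

If no forest has any edges, the test combines local estimates of $\|\mu\|^2$. If one forest is a spanning star, it also pools all data in one random direction. These are the two strategies of [18]. For a general network we choose the forests by the following result of Chekuri and Shepherd [9], whose short proof we include in Section 6.

**Lemma 5.** *For every $k\ge1$ there are $k$ forests in $G$ such that each link $e$ belongs to at most $2b_e$ of them, and each class of $\mathcal C_k$ lies within a single tree of each forest.*

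## 4 Examples

### 4.1 No wiring beats the star

Let $n_j=n/m$, and let $\bar b=m^{-1}\sum_eb_e$ be the budget per machine. A machine in a class of $\mathcal C_k$ with more than one element has incident budget at least $k$. There are at most $2m\bar b/k$ such machines, so
$$M_k\le\frac{n^2}m+n^2\Big(1\wedge\frac{2\bar b}k\Big)^2,\qquad\overline\kappa\lesssim n\sqrt{d/m}+n\sqrt{\bar b\wedge d}.$$
By Theorem 1, on every network and with any interaction,
$$\rho_*^2\gtrsim\frac{\sqrt d}n\Big(\sqrt m\wedge\sqrt{\frac d{\bar b\wedge d}}\Big).\tag{7}$$
This is the rate (1), without logarithmic loss.

Conversely, suppose that every link has budget $b\ge C_\alpha\log m$. In Proposition 1, take $\lfloor b/(3r\ell_m)\rfloor\wedge d$ copies of a spanning tree and leave the other forests without edges. If there are $O(m)$ links, this attains (7) within a factor of order $\sqrt{\log m}$. So paths, trees, planar grids and bounded-degree expanders all have the threshold of the star, and its elbow, up to this factor.

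On the complete graph with budgets $b\ge C_\alpha$, use the $m$ spanning stars, each repeated of order $b$ times, with at most $d$ forests in all. Here $h=1$, and with (7) we obtain
$$\rho_*^2\asymp\frac dn\Big(\frac dm+(mb\wedge d)\Big)^{-1/2}.$$

### 4.2 Hierarchical networks

Consider a centre joined to $g\ge2$ gateways by links of budget $b_2$. Each gateway is joined to $q\ge2$ devices by links of budget $b_1\ge b_2\ge C_\alpha$. The devices share the $n$ observations equally. By (4),
$$\rho_*^2\asymp\frac dn\Big(\frac d{gq}+\frac{b_1\wedge d}g+(b_2\wedge d)\Big)^{-1/2}.$$
The three terms correspond to testing at the devices, at the gateways and at the centre. More generally, (4) gives the exact order for any hierarchy of bounded height, with arbitrary sample sizes and arbitrary budgets above a constant. Feedback then improves the threshold by at most a constant factor.

### 4.3 Nonparametric detection

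Let $\mu=(\mu_l)_{l\ge1}$ be an infinite sequence, and restrict the alternative to the Sobolev ball $\sum_ll^{2s}\mu_l^2\le1$, where $s>0$. Assume that $n\ge1$. Write $\Lambda_d$ for the quantity in (2), and put
$$\varepsilon_d=d/\sqrt{\Lambda_d},\qquad\varepsilon_*=\max_{d\ge1}\,(\varepsilon_d\wedge d^{-2s}).$$
Then (3) and (4) hold with $\varepsilon_*$ in place of $d/\sqrt\Lambda$.

For the lower bound, take a maximizing $d$. The proof of Theorem 1 uses only signals of norm $\rho$ in the first $d$ coordinates, and these lie in the Sobolev ball when $\rho^2\le\varepsilon_*$. The remaining coordinates are noise and can be included in the coin.

For the upper bound, take the largest $d$ with $\varepsilon_d\le d^{-2s}$. It exists because $\varepsilon_1=1/n$ and $\varepsilon_d\to\infty$. Then $\varepsilon_d\le\varepsilon_*$ and $\sum_{l>d}\mu_l^2\le(d+1)^{-2s}\le\varepsilon_*$. It therefore suffices to apply Theorem 2 to the first $d$ coordinates.

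### 4.4 A condition on the budgets is necessary

Take $d=1$, $n_j=n/m$, and a path with one-bit links and with $o$ at one end. Then $d/\sqrt\Lambda=1/n$, as on the star. We show that nevertheless
$$\rho_*^2\gtrsim\frac m{n\log m}.$$
This is a Gaussian version of the coin problem for branching programs of width two [3].

Fix the coin. If the bit on a link is ever read on the side of $o$, then it must always be written on the other side, since otherwise the reader could wait forever. We may thus assume that machine $t$ outputs one bit, computed from $X^{(t)}$ and the bit of machine $t-1$. The probability $p_t(\mu)$ that this bit is one satisfies
$$p_t=p_{t-1}u_t+(1-p_{t-1})v_t,$$
where $u_t(\mu)$ and $v_t(\mu)$ are probabilities of events concerning $X^{(t)}$. Both are within $\delta_t=1-|u_t-v_t|$ of $\{0,1\}$.

Put $a=\sqrt{n/m}$ and $L=\sqrt{2\log m}$. For standard normal $Z$ we have $E|Z|\mathbf 1\{|Z|>L\}\le1/m$, so $|u_t'|$ and $|v_t'|$ are at most $a(L\delta_t+1/m)$. Hence
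$$|p_t'|\le(1-\delta_t)|p_{t-1}'|+a(L\delta_t+1/m).$$
By induction $|p_m'|\le a(L+1)$, which proves the claim.

## 5 Proof of Theorem 2

### 5.1 Proof of Proposition 1

In each run, link $e$ is used at most twice for each forest that contains it, and at most once in step 3. This gives the bound on the number of bits.

Consider one run and condition on the basis. Write $\nu_k=\langle U_k,\mu\rangle$. The variables $\langle U_k,\widetilde X^{(j,a)}\rangle$ are independent, with law $N(\sqrt{n_j/(2r)}\,\nu_k,1)$. Hence the signs $\epsilon_{k,C}$ are independent. The mean of $\epsilon_{k,C}$ is the square of the common mean of its two factors. Under $H_0$ all these means vanish, and so $E_0Y=0$.

The sign of a $N(x,1)$ variable with $x\ge0$ has mean at least $(1\wedge x)/2$. We shall also use that $1\wedge\sigma x\ge\sigma(1\wedge x)$ for $0\le\sigma\le1$. By Lemma 4 and its oddness statement, each factor of $\epsilon_{k,C}$ has a mean of absolute value at least
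$$\frac1{30}\sum_{j\in C}\frac{n_j}{n(C)}\Big(1\wedge\sqrt{\frac{n(C)}{2r}}\,|\nu_k|\Big)=\frac1{30}\Big(1\wedge\sqrt{\frac{n(C)}{2r}}\,|\nu_k|\Big).$$
Therefore
$$E_\mu[\epsilon_{k,C}\mid U_1,\dots,U_d]\ge\frac1{900}\Big(1\wedge\frac{n(C)\nu_k^2}{2r}\Big)\ge\frac{\sigma_{k,C}}{900}\Big(1\wedge\frac{\kappa\nu_k^2}{2r}\Big).$$

Suppose that $\|\mu\|^2\ge2rd/\kappa$, and put $W_k=d\nu_k^2/\|\mu\|^2$. Then $W_k\le\kappa\nu_k^2/(2r)$, and a second application of Lemma 4 gives
$$E_\mu[Y\mid U_1,\dots,U_d]\ge\frac1{13500}\sum_{k,C}\sigma_{k,C}^2\,(1\wedge W_k).$$
Since $U_k$ is uniform on the sphere, $EW_k=1$ and $EW_k^2=3d/(d+2)\le3$. The inequality $1\wedge w\ge2w/3-w^2/9$, valid for $w\ge0$, yields $E(1\wedge W_k)\ge1/3$. As $\sum\sigma_{k,C}^2=1$, we obtain $E_\mu Y\ge\gamma$.

The $r$ runs are independent. By Hoeffding's inequality, each of the two error probabilities is at most $e^{-r\gamma^2/8}\le\alpha/2$. ∎

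### 5.2 Case (a): arbitrary networks

Let $w=5r\ell_m$, and take $C_\alpha$ so large that $b_e\ge w$ for all $e$. Put $b_e'=\lfloor b_e/w\rfloor$, and use primes for the quantities computed from these budgets. We have $b_e'\ge1$ and $b'_e\ge b_e/(2w)$, so $\Lambda'\ge\Lambda/(2w)$.

Choose $k\in\mathcal K$ to maximize $kM_k'$. Take the $k$ forests that Lemma 5 provides for the budgets $b'$, and add $d-k$ forests without edges. All heights are at most $m$, and
$$r(2t_e+1)\ell_m\le5rb_e'\ell_m\le b_e.$$
So the test respects the budgets. By (5),
$$\kappa^2\ge kM_k'\ge\frac{\Lambda}{8w\log_2(2m)}\gtrsim\frac\Lambda{\log^2m}.$$
Proposition 1 completes the proof.

### 5.3 Case (b): trees

Now let $w=3r\ell_h$, and define $b'$ as before. For $k=1,\dots,d$, let $F_k$ consist of the links with $b_e'\ge k$. Root each of its trees at the vertex nearest to $o$, so that all messages travel towards $o$.

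We have $t_e\le b_e'$, so the budgets are respected. The trees of $F_k$ are exactly the classes of $\mathcal C_k'$. Thus $\kappa^2=\Lambda'\ge\Lambda/(2w)$, and Proposition 1 applies. ∎

## 6 Lemmas for Theorem 2

### 6.1 Proof of Lemma 4

Let $s_v^2$ be the sum of the $\sigma_i^2$ over the signs held in the subtree of $v$. Working upwards, vertex $v$ computes
$$x_v=\sum_{i\text{ held by }v}\sigma_i\epsilon_i+\sum_{c\text{ child of }v}y_c.$$
A non-root vertex clips $x_v$ to the interval $[-5hs_v,5hs_v]$. It then rounds the result at random, without bias, to an adjacent multiple of $s_v/h$. This gives its message $y_v$, which takes at most $10h^2+1$ values. If $s_v=0$ we set $y_v=0$. The root clips its sum to $[-5,5]$ and outputs a sign $Y$ whose conditional mean is one fifth of the clipped value.

By symmetry, $EY$ and the $Ey_v$ are odd functions of $\beta$. They are affine in each $\beta_i$, with slope equal to half the expected effect of changing $\epsilon_i$ from $-1$ to $1$.

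We realize rounding with step $\delta$ as $x\mapsto\delta\lfloor x/\delta+u\rfloor$, with $u$ uniform on $[0,1]$. Changing $\epsilon_i$ from $-1$ to $1$ then decreases none of the $x_v$ and $y_v$. Clipping does not enlarge an increase, and rounding preserves its conditional mean. Hence $EY$ is nondecreasing in each $\beta_i$, and $0\le\partial Ey_v/\partial\beta_i\le\sigma_i$.

It therefore suffices to prove that
$$\frac{\partial EY}{\partial\beta_i}\ge\frac{\sigma_i}{15}\qquad\text{on the box }\prod_l[0,\sigma_l].\tag{8}$$
The lemma then follows by integrating from $0$ to $(\beta_l\wedge\sigma_l)_l$ and using monotonicity.

On this box, the derivative bound gives $0\le Ey_v\le s_v^2$. Clipping does not increase variance, and rounding at a vertex $v'$ adds at most $s_{v'}^2/(4h^2)$. Each sign lies in the subtrees of at most $h$ non-root vertices. Summing over the subtree of $v$ gives
$$\operatorname{Var}y_v\le s_v^2+s_v^2/(4h)\le2s_v^2.$$

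Fix $i$ with $\sigma_i>0$, and consider the path from the holder of $\epsilon_i$ to the root. For $v$ on this path, let $O_v$ be the sum of all terms other than $\sigma_i\epsilon_i$ that enter the path at or below $v$. These terms are the other weighted signs held on the path and the messages from children off the path. They are independent and involve disjoint sets of signs. Thus
$$EO_v^2\le s_v^4+2s_v^2\le3s_v^2.$$

Consider the event that $|O_v|\le3hs_v$ at all non-root vertices of the path and $|O_{\rm root}|\le3$. By Markov's inequality it has probability at least $1-h/(3h^2)-1/3\ge1/3$. It is independent of $\epsilon_i$ and of the roundings on the path.

The rounding errors on the path below $v$ sum to at most $s_v$ in absolute value, and $\sigma_i\le s_v$. On this event, therefore, no clipping occurs on the path, for either value of $\epsilon_i$. Changing $\epsilon_i$ then raises the conditional mean of $Y$ by $2\sigma_i/5$. Off the event, the change is nonnegative. This proves (8). ∎

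### 6.2 Proof of Lemma 5

We use two classical theorems.

* (Lovász [15].) Let $v$ be a vertex of a multigraph in which all degrees are even. The edges at $v$ can be paired, and each pair $uv,vw$ replaced by an edge $uw$, without changing the edge-connectivity between any two vertices other than $v$.
* (Nash-Williams [16], Tutte [23].) A multigraph has $k$ edge-disjoint spanning trees if every partition of its vertices into $p$ parts is crossed by at least $k(p-1)$ edges.

Replace each link $e$ by $2b_e$ parallel edges. It suffices to show that a multigraph with even degrees has $k$ edge-disjoint subgraphs, each of which connects every pair of vertices with edge-connectivity at least $2k$. We use induction on the number of vertices, discarding loops as they arise. The case of one vertex is trivial.

If some vertex has degree less than $2k$, it belongs to no such pair. Remove it by Lovász's theorem, apply the induction hypothesis, and replace each new edge by the two edges from which it came.

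Otherwise the number of edges is at least $k$ times the number of vertices. Choose a minimal set $W$ with $|W|\ge2$ that spans at least $k(|W|-1)$ edges. Each nonempty proper subset $W'$ spans at most $k(|W'|-1)$ edges. Every partition of $W$ into $p\ge2$ parts is thus crossed by at least $k(p-1)$ edges, and $W$ carries $k$ edge-disjoint spanning trees.

Contract $W$ to a point. Degrees remain even and connectivities do not decrease. Apply the induction hypothesis, and add one spanning tree of $W$ to each of the $k$ subgraphs. ∎

## 7 Lemmas for Theorem 1

### 7.1 Proof of Lemma 1

The power function $\phi(\mu)=P_\mu(T=1)$ is smooth. Differentiating the Gaussian density twice gives
$$\Delta\phi(\mu)=E_\mu\big[T(\|S_V\|^2-nd)\big],\qquad S_V=\sum_j\sqrt{n_j}\,\big(X^{(j)}-\sqrt{n_j}\,\mu\big).$$
Fix $\mu$ and the coin. As a function of the noise vectors, $T$ is a deterministic test in $\mathcal T$, because machine $j$ can add $\sqrt{n_j}\,\mu$ to its input before running its program. Hence $\Delta\phi\le K$ on all of $\mathbb R^d$.

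The function $\phi(\mu)-K\|\mu\|^2/(2d)$ is therefore superharmonic. So the average of $\phi$ over the sphere of radius $\rho$ is at most $\phi(0)+K\rho^2/(2d)$. The risk is at least $\phi(0)+1$ minus this average. ∎

### 7.2 Proof of Lemma 2

We may discard the sets $D$ with $n(A_D)n(B_D)=0$. Let $\Pi_D$ denote the bit strings written on the links between $D$ and $D^c=V\setminus D$. The properties of $\Pi_D$ that we use are collected in Lemma 6.

*Step 1: decoupling.* Write $Z^{(j)}=(Z'^{(j)}+Z''^{(j)})/\sqrt2$, with all $Z'^{(j)}$ and $Z''^{(j)}$ independent and standard normal. Define $S_A'$ and $S_A''$ from these vectors in the same way as $S_A$, and put
$$\zeta_D=\langle S'_{A_D},S''_{B_D}\rangle.$$
The sets $A_D$ and $B_D$ are disjoint, so $E[\zeta_D\mid Z_V]=\langle S_{A_D},S_{B_D}\rangle/2$. Also $E\zeta_D=0$. The quantity to be bounded is thus
$$2\,\Big|E\Big[(T-\tfrac12)\sum_D\zeta_D\Big]\Big|.\tag{9}$$

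*Step 2: a part of $\zeta_D$ that neither side of the cut can see.* Define
$$\xi_D=S'_{A_D}-E[S'_{A_D}\mid\Pi_D],\qquad\eta_D=S''_{B_D}-E[S''_{B_D}\mid\Pi_D,Z'_D],\qquad\Gamma_D=\langle\xi_D,\eta_D\rangle,$$
and the two $\sigma$-fields
$$\mathcal I_D=\sigma(\Pi_D,Z'_D,Z''_D),\qquad\mathcal O_D=\sigma(\Pi_D,Z'_V,Z''_{D^c}).$$
By Lemma 6(ii), the pairs $(Z_D',Z_D'')$ and $(Z'_{D^c},Z''_{D^c})$ are independent given $\Pi_D$. Hence $E[\xi_D\mid\mathcal I_D]=0$ and $E[\eta_D\mid\mathcal O_D]=0$. Moreover, $\eta_D$ is $\mathcal I_D$-measurable and $\xi_D$ is $\mathcal O_D$-measurable. It follows that
$$E[\Gamma_D\mid\mathcal I_D]=E[\Gamma_D\mid\mathcal O_D]=0.\tag{10}$$
By Lemma 6(iii), $T$ is $\mathcal I_D$-measurable if $o\in D$, and $\mathcal O_D$-measurable otherwise. So in (9) we may replace $\zeta_D$ by
$$R_D=\zeta_D-\Gamma_D.$$

*Step 3: the size of $R_D$.* Fix $D$ and drop it from the subscripts of $A,B,\Pi,\xi,\eta,\zeta,\Gamma$ and $R$. We have
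$$R=\langle S_A'-\xi,\eta\rangle+\langle S_A',S_B''-\eta\rangle.$$
The first term is $\mathcal I_D$-measurable and the second is $\mathcal O_D$-measurable. By (10), $R$ is orthogonal to $\Gamma$, and so
$$ER^2=E\zeta^2-E\Gamma^2=n(A)n(B)\,d-E\Gamma^2.$$

The vectors $N_1=S_A'/\sqrt{n(A)}$ and $N_2=S_B''/\sqrt{n(B)}$ are standard normal. Put
$$\Sigma_1=\operatorname{Cov}(N_1\mid\Pi),\qquad\Sigma_2=\operatorname{Cov}(N_2\mid\Pi,Z_D').$$
Given $(\Pi,Z_D')$, the vectors $\xi$ and $\eta$ are independent and centred, with covariances $n(A)\Sigma_1$ and $n(B)\Sigma_2$. Therefore
$$E\Gamma^2=n(A)n(B)\,E\operatorname{tr}(\Sigma_1\Sigma_2).$$

The Gaussian law maximizes entropy for a given covariance, and $N_2$ is independent of $Z_D'$. With $H$ for entropy and $I$ for mutual information, this gives
$$\tfrac12E\log\det\Sigma_1\ge-I(N_1;\Pi)\ge-H(\Pi),$$
$$\tfrac12E\log\det\Sigma_2\ge-I(N_2;\Pi\mid Z_D')\ge-H(\Pi).$$
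Applying $x\ge1+\log x$ to the eigenvalues of $\Sigma_1^{1/2}\Sigma_2\Sigma_1^{1/2}$, we find
$$E\operatorname{tr}(\Sigma_1\Sigma_2)\ge d+E\log\det\Sigma_1+E\log\det\Sigma_2\ge d-4H(\Pi).$$
By Lemma 6(i), $H(\Pi)\le b(D)\log5$. We conclude that
$$ER_D^2\le9\,n(A_D)\,n(B_D)\,b(D).\tag{11}$$

*Step 4: orthogonality.* Let $D\ne D'$ belong to $\mathcal D$. Both $\zeta_{D'}$ and $\Gamma_{D'}$ are functions of
$$\Pi_{D'},\qquad Z'_{A_{D'}\cup D'},\qquad Z''_{B_{D'}}.$$
There are two cases.

* Suppose that $D'\subsetneq D$. Every link leaving $D'$ has an endpoint in $D$, so $\Pi_{D'}$ is $\mathcal I_D$-measurable by Lemma 6(iii). By (6), $A_{D'}\subset D$. Hence $\zeta_{D'}$ and $\Gamma_{D'}$ are $\mathcal I_D$-measurable.
* Suppose that $D'$ is disjoint from $D$ or strictly contains it. Every link leaving $D'$ has an endpoint in $D^c$, so $\Pi_{D'}$ is $\mathcal O_D$-measurable. Also $B_{D'}\subset D^c$: this is clear for disjoint sets, and follows from (6) for nested ones. Hence $\zeta_{D'}$ and $\Gamma_{D'}$ are $\mathcal O_D$-measurable.

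In both cases (10) gives $E[\Gamma_D\zeta_{D'}]=E[\Gamma_D\Gamma_{D'}]=0$. The same holds with $D$ and $D'$ interchanged. Finally, $B_D$ and $B_{D'}$ are disjoint by (6), so $E[\zeta_D\zeta_{D'}]=0$. Thus $E[R_DR_{D'}]=0$.

Since $|T-\tfrac12|=\tfrac12$, the Cauchy–Schwarz inequality bounds (9) by $(\sum_DER_D^2)^{1/2}$. The lemma follows from (11). ∎

### 7.3 Proof of Lemma 3

The theorem of Gomory and Hu [12] provides a tree $\mathcal G$ on the vertex set $V$ with the following property. Root $\mathcal G$, and for each of its edges $e$ let $D_e$ be the set of vertices below $e$. Then for all $i\ne j$,
$$\lambda_{ij}=\min\{b(D_e):e\text{ is on the path from }i\text{ to }j\text{ in }\mathcal G\}.$$
If $G$ is a tree we take $\mathcal G=G$. Any two of the sets $D_e$ are disjoint or nested. The classes of $\mathcal C_k$ are the components of $\mathcal G$ left after deleting the edges with $b(D_e)<k$.

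Write
$$\|S_V\|^2-nd=\sum_{C\in\mathcal C_d}\big(\|S_C\|^2-n(C)d\big)+2J,\qquad J=\sum_{\{i,j\}:\,\lambda_{ij}<d}\langle S_{\{i\}},S_{\{j\}}\rangle,$$
where the last sum is over unordered pairs. The first sum has mean zero and variance $2dM_d$. Therefore
$$E\big[T(\|S_V\|^2-nd)\big]\le\sqrt{dM_d/2}+2\,|E[TJ]|.\tag{12}$$

*Trees of height $h$.* Start from the components $\mathcal C_d$. Restore the deleted edges of $\mathcal G$ one at a time, in nonincreasing order of $b(D_e)$. Edge $e$ merges a component $A_e\subset D_e^c$ with a component $B_e\subset D_e$. Every pair with $\lambda_{ij}<d$ is merged exactly once, by an edge with $b(D_e)=\lambda_{ij}$. Thus
$$J=\sum_e\langle S_{A_e},S_{B_e}\rangle,\qquad\sum_en(A_e)n(B_e)b(D_e)=\frac{\Lambda-dM_d}2.$$

For edges at the same depth the sets $D_e$ are disjoint, so (6) holds trivially. Apply Lemma 2 at each of the $h$ depths, and then the Cauchy–Schwarz inequality. This bounds (12) by
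$$\sqrt{dM_d/2}+\sqrt{18h(\Lambda-dM_d)}\le\sqrt{(18h+\tfrac12)\Lambda}\le5\sqrt{h\Lambda}.$$

*General networks.* Fix $k\in\mathcal K$ with $k<d$, and put $k'=2k\wedge d$. Let $J_k$ be the part of $J$ that comes from the pairs with $k\le\lambda_{ij}<k'$. Then $J=\sum_kJ_k$. We claim that
$$|E[TJ_k]|\le20.5\sqrt{kM_k}.\tag{13}$$

Call the classes of $\mathcal C_{k'}$ *blocks*. Contracting them turns $\mathcal G$ into a rooted tree of blocks, all of whose edges have $b(D_e)<2k$. The pairs in $J_k$ are those that lie in the same class of $\mathcal C_k$ but in different blocks.

We decompose this tree recursively into connected *pieces*. The pieces of generation $0$ are the classes of $\mathcal C_k$. In a piece $Q$, choose a centroid. This is a block $z$ such that each component $Q'$ of $Q\setminus z$ has $n(Q')\le n(Q)/2$. These components are pieces of the next generation. The process ends because each step removes a block. Pieces of the same generation are disjoint, and so
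$$\sum_{Q\text{ of generation }g}n(Q)^2\le2^{-g}M_k.\tag{14}$$

Given $Q$ and its centroid $z$, let $Q_1,\dots,Q_t$ be the components of $Q\setminus z$ below $z$. Let $e_1,\dots,e_t$ be the edges that attach them to $z$. Let $Q_0$ be the component above $z$, attached by the edge $e_0$, and set $Q_0=\emptyset$ if there is none. We form triples $(D,A,B)$ of two types:
$$\text{type I:}\quad(D_{e_a},\ Q_0\cup z\cup Q_1\cup\dots\cup Q_{a-1},\ Q_a),\qquad a=1,\dots,t;$$
$$\text{type II:}\quad(D_{e_0},\ Q_0,\ z),\qquad\text{if }Q_0\ne\emptyset.$$
In each triple, $A\subset D^c$ and $B\subset D$. The triples of $Q$ cover, once each, the pairs in $Q$ that lie in different members of the list $z,Q_0,\dots,Q_t$. Consequently $J_k$ is the sum of $\langle S_A,S_B\rangle$ over all triples of all pieces.

The triples of a given type and generation satisfy (6). To see this, take two of them, with edges $e,e'$ in pieces $Q,Q'$, and suppose that $D_{e'}\subsetneq D_e$. Within one piece the cuts of type I are disjoint and there is at most one of type II. So $Q\ne Q'$, and these pieces are disjoint.

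The connected set $Q'$ meets $D_e$ and does not contain the edge $e$, so $Q'\subset D_e$. The connected set $Q$ contains the upper endpoint of $e$, which is outside $D_{e'}$, and it does not contain the edge $e'$. So $Q\cap D_{e'}=\emptyset$. Since the sets $A$ and $B$ of a triple lie in its piece, this proves (6).

Within a piece $Q$, the products $n(A)n(B)$ sum to at most $n(Q)^2/2$. By Lemma 2 and (14), each type in generation $g$ contributes at most $3\sqrt{2^{-g}kM_k}$ to $|E[TJ_k]|$. Summing over the two types and over $g\ge0$ gives (13), because $6/(1-2^{-1/2})<20.5$.

Finally, the largest $k\in\mathcal K$ satisfies $dM_d/2\le kM_k$. Hence (12) is at most $\overline\kappa+41\,\overline\kappa=42\,\overline\kappa$. ∎

## 8 Additional technical lemmas

The first lemma is the usual rectangle property of communication protocols, in the form needed for our model.

**Lemma 6.** *Run a deterministic test on inputs $(Z^{(j)})_{j\in V}$, and let $D\subset V$.*

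*(i) $\Pi_D$ takes at most $5^{b(D)}$ values.*

*(ii) Each event $\{\Pi_D=\pi\}$ is a product set in $(Z_D,Z_{D^c})$.*

*(iii) The strings on all links with an endpoint in $D$, and the decision $T$ if $o\in D$, are functions of $(\Pi_D,Z_D)$. The same holds with $D^c$ in place of $D$.*

*Proof.* A link of budget $b$ carries two strings of total length at most $b$. There are $\sum_{l=0}^b(l+1)2^l=b2^{b+1}+1\le5^b$ possibilities, which proves (i).

Consider a family of strings, one for each direction of each link. Call it *consistent at $j$* if the program of $j$, given its input and the incoming strings, stops after writing exactly the outgoing strings. The family produced by an actual run is consistent at every machine.

Conversely, take any family that is consistent at every machine. By induction over the steps of the actual run, each program reads only prefixes of its incoming strings in this family. It therefore writes only prefixes of its outgoing strings. Since it stops, it writes them in full. So the actual family is the only one that is consistent everywhere.

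It follows that $\Pi_D=\pi$ if and only if $\pi$ has an extension to the links inside $D$ that is consistent on $D$, and an extension to the links inside $D^c$ that is consistent on $D^c$. The first condition involves only $Z_D$ and the second only $Z_{D^c}$. This proves (ii).

On this event each of the two extensions is unique, since together they must form the actual family. The extension inside $D$ is thus determined by $(\pi,Z_D)$, and likewise for $D^c$. This proves (iii). ∎

**Lemma 7.** *The inequalities (5) hold.*

*Proof.* Since $M_k$ is nonincreasing, we have
$$\sum_{k\le l<2k}M_l\le kM_k\le2\sum_{k/2<l\le k}M_l\qquad\text{for }k\in\mathcal K.$$
Summing over $k$ gives $\Lambda\le\sum_{k\in\mathcal K}kM_k\le2\Lambda$.

Group the $k\in\mathcal K$ by the value of $\lfloor\log_2(n^2/M_k)\rfloor$. There are at most $L=\log_2(2m)$ groups. If $k_*$ is the largest element of a group, then $M_k\le2M_{k_*}$ throughout that group. Summing geometric series over the group, we get
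$$\sum_kkM_k\le4k_*M_{k_*},\qquad\sum_k\sqrt{kM_k}\le5\sqrt{k_*M_{k_*}}.$$
The first inequality gives $\Lambda\le4L\underline\kappa^2$. The second, with the Cauchy–Schwarz inequality over the groups, gives $\overline\kappa^{\,2}\le25L\cdot2\Lambda$. ∎
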